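# Separating the effects of age and time on transmission with a single survey of antibody response data

Claude

*Autonomous unpublished manuscript*

## Abstract

Seroprevalence from a single survey cannot tell whether exposure varies with age or has changed over time. We show that quantitative antibody measurements can. We let the latent seroreactivity of Giorgi and Wallin be generated by infection, boosting and waning, and prove that one cross-sectional survey of one antigen identifies the force of infection as an arbitrary positive continuous function of age and time. The survey also identifies the waning curve, the maturation of the response, the assay response curve, and the distributions of boost sizes and individual exposure, none of which is given a parametric form. For multiplicative age and time effects of smoothness $\gamma$, and a broad class of known mechanisms, a binned minimum distance estimator attains the minimax rate $(\log n/n)^{\gamma/(2\gamma+3)}$ for past transmission. This is also the optimal rate when one of the two effects is known. In the linear range of the assay, the rate is retained when the kinetics and the error distribution are unknown. Present-day transmission is harder to estimate, with exponent $\gamma/(2\gamma+5)$, and without the multiplicative structure no polynomial rate is possible.

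## 1 Introduction

A main purpose of a serological survey is to recover the force of infection, the rate at which individuals acquire infection. Catalytic models do this from the way seroprevalence increases with age (Hens et al., 2010; Kamau et al., 2025). They share a well-known limitation. In a single survey, age and date of birth are perfectly collinear, so a steep rise in seroprevalence between ages 10 and 15 may mean that adolescents are at high risk, or that transmission was high 10 to 15 years ago. The usual remedies are to assume that one of the two effects is absent, or to collect data at several times (Keiding, 1991; Ades and Nokes, 1993).

Giorgi and Wallin (2025) replace binary serostatus with a continuous latent seroreactivity and model the whole antibody distribution at each age. They have since extended this framework to two antigens and to spatial data (Giorgi and Wallin, 2026). The classical difficulty reappears in their malaria application. They find a change in the response to the MSP1 antigen near 12 years of age, which could be due to age-specific exposure, immune maturation or past changes in transmission, and conclude that longitudinal or historical data would be needed to decide. They also point out that comparing laboratories requires reference standards.

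In this paper, we prove that, under a boosting and waning model, the cross-sectional antibody distributions separate all three explanations, and do so without calibration of the assay. We then determine how accurately age and time effects can be estimated. The reason for these results is that the trace of an infection in the antibody distribution depends on how long ago it occurred.

Waning has been used as a clock before. Teunis et al. (2012) estimate incidence from cross-sectional titres using kinetics fitted to longitudinal data. The antibody acquisition models of Yman et al. (2016) and the density model of Pothin et al. (2016) estimate parametric transmission patterns from one survey, and Diekmann et al. (2018) analyse boosting and waning under a constant force of infection. Kucharski et al. (2018) and Hay et al. (2020) reconstruct influenza infection histories with parametric Bayesian models, drawing on titres against many strains. Related statistical theory covers stationary shot noise (Ilhe et al., 2015) and Laplace deconvolution with a known kernel (Abramovich et al., 2013; Goldenshluger and Koops, 2019). We know of no earlier theorem that separates nonparametric age and time effects using one survey of one antigen.

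Section 2 introduces the model and Section 3 states the identification theorem. Section 4 describes the estimator and its rates of convergence. Section 5 discusses implications and limitations. Proofs are given in the Appendix.

## 2 A boosting and waning model for the latent seroreactivity

We observe the age $a\in[0,A]$ and an antibody measurement $Y$. Following Giorgi and Wallin (2025), $Y$ depends on the latent seroreactivity $T\in[0,1]$ through

$$
Y\mid T=t\ \sim\ \mathcal N\big((1-t)\mu_0+t\mu_1,\ (1-t)\sigma_0^2+t\sigma_1^2\big).\tag{1}
$$

Let $\lambda(u,s)$ be the force of infection experienced at age $u$ and at time $s$ before the survey. It is defined on the triangle $\mathcal T=\{(u,s):u,s\ge0,\ u+s\le A\}$. Each individual has a relative exposure, or frailty, $U\ge0$, independent of age. Given $U$ and $a$, the times $S_1\le\dots\le S_N$ since that individual's infections form a Poisson process on $[0,a]$ with intensity $U\lambda(a-s,s)$. The antibody concentration $X$ and the seroreactivity are

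$$
X=\sum_{j=1}^N B_j\,b(a-S_j)\,w(S_j),\qquad T=h(X).\tag{2}
$$

The boost sizes $B_j$ are drawn from a distribution $G$, independently of each other and of everything else. The function $b$ describes the maturation of the response with age at infection, $w$ describes waning, and $h$ is the saturating response curve of the assay. If $\lambda$ is constant, $b\equiv1$ and $w(s)=e^{-rs}$, then $\mathbb E[X\mid a]$ is the antibody acquisition curve of Yman et al. (2016).

### 2.1 Comparison with seroprevalence and mean antibody levels

Write $\Lambda(a)=\int_0^a\lambda(a-s,s)\,ds$ and $L(x)=\mathbb E e^{-xU}$. The standard specification of age and time effects is

$$
\lambda(u,s)=\alpha(u)\,\beta(s).\tag{3}
$$

With $*$ denoting convolution on $[0,A]$, it gives

$$
\mathbb P(N=0\mid a)=L\{(\alpha*\beta)(a)\},\qquad \mathbb E[X\mid a]=\mathbb E[B]\,\{(\alpha b)*(\beta w)\}(a).
$$

A perfect test of past infection therefore cannot detect an exchange of $\alpha$ and $\beta$, and the mean concentration cannot detect an exchange of $\alpha b$ and $\beta w$. This is so even if the biology and the assay are fully known.

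## 3 Identifying age and time dependency

We now treat every component of (1) and (2) as unknown, and we do not assume (3).

**Assumption 1.**

- **A1. Exposure.** The function $\lambda$ is positive and continuous on $\mathcal T$. Also $\mathbb EU=1$ and $\mathbb EU^2<\infty$.
- **A2. Kinetics.** The functions $b,w$ are positive and $C^1$, with $b(0)=w(0)=1$ and $b'(0)+w'(0)\ne0$. The function $b$ is non-decreasing and $w$ is strictly decreasing.
- **A3. Assay.** The map $h:[0,\infty)\to[0,1)$ is a $C^2$ bijection with $h'>0$ and $h'(0)=1$. Also $\mu_0<\mu_1$ and $\sigma_0,\sigma_1>0$.
- **A4. Boosts.** The distribution $G$ has a positive continuous density $g$ on $(0,\infty)$. The function $\varrho(x)=xg(x)/G(x)$ satisfies $\varrho(x)\to\infty$ and $x\varrho(x)\to0$ as $x\downarrow0$. With $\|\cdot\|_p$ the $L^p$ norm, $\|1/B\|_{2p}/\|1/B\|_p\to\infty$ as $p\to\infty$.

The conditions $\mathbb EU=1$, $b(0)=w(0)=1$ and $h'(0)=1$ only fix units. The limits in A4 concern only the lower tail of $G$. They hold whenever $g$ lies between two constant multiples of some log-normal density near zero, since then $\varrho(x)\asymp|\log x|$ and $\log\|1/B\|_p$ is asymptotically linear in $p$.

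**Theorem 3.1.** *Under Assumption 1, the conditional distributions of $Y$ given $a$, for $a\in[0,A]$, uniquely determine the surface $\lambda$ on $\mathcal T$, the functions $b$, $w$ and $h$, the distributions of $B$ and $U$, and the parameters $\mu_0,\mu_1,\sigma_0,\sigma_1$.*

The proof is in Appendix A. The conditional distributions are weakly continuous in $a$, so they are determined by the law of $(a,Y)$ in any survey whose age density is positive.

Age-specific exposure, immune maturation and past transmission thus have distinguishable effects on the data. Moreover, $\lambda$, $b$, $w$ and the law of $U$ do not depend on the unit of concentration. They are comparable between laboratories whose assays have different, unknown response curves.

## 4 Inference

We observe $n$ independent pairs $(a_i,Y_i)$, where age has a positive Lipschitz density $\pi$ on $[0,A]$. Fix $\gamma\ge2$ and $R>0$. Let $C^\gamma$ denote the functions with $\lfloor\gamma\rfloor$ continuous derivatives, the last being Hölder of order $\gamma-\lfloor\gamma\rfloor$. Let $\mathcal F$ be the class of surfaces (3) on $[0,A]^2$ with $\|\log\alpha\|_{C^\gamma},\|\log\beta\|_{C^\gamma}\le R$.

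Fix $s_0\in(0,A)$. We write $\|\cdot\|_{s_0}$ for the supremum norm on $[s_0,A]^2$ and $\|\cdot\|_0$ for that on $[0,A]^2$, and put

$$
\varepsilon_n=(\log n/n)^{1/2},\qquad \delta_n=(\log n/n)^{\gamma/(2\gamma+3)}.
$$

Positive constants $c,C$ may change between lines. They depend only on the quantities fixed in the assumptions and on $s_0$.

Our estimator is a binned minimum distance estimator, with a multiresolution criterion of the type used by Davies and Kovac (2001). Divide $[0,A]$ into $J=\lceil n^{1/2}\rceil$ equal bins $I_l$, with midpoints $x_l$ and counts $n_l$. For a vector of statistics $\phi$, let $M_\lambda(a)=\mathbb E_\lambda[\phi(Y)\mid a]$ and

$$
Q_n(\lambda)=\max_{1\le j\le k\le J}\ \frac1n\Big(\frac{J}{k-j+1}\Big)^{1/2}\,\Big|\sum_{l=j}^k\Big\{\sum_{i:\,a_i\in I_l}\phi(Y_i)-n_lM_\lambda(x_l)\Big\}\Big|.\tag{4}
$$

Let $\widehat\lambda$ be any measurable choice that minimises $Q_n$ over $\mathcal F$ to within $1/n$.

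### 4.1 Minimax rates when the mechanism is known

Here we allow mechanisms much more general than (2). Each individual carries a random element $V$, independent of age, which contains $U$ and may contain boost sizes, a personal waning rate or other traits. Given $V$, infections occur as in Section 2, and

$$
T=t_N(a,S_1,\dots,S_N;V),\qquad t_0=0.
$$

The law of $V$, the functions $t_k$ and the parameters in (1) are known.

**Assumption 2.** There are constants $c_0,C_0>0$ for which the following hold.

- **B1. Exposure and assay.** We have $U\le C_0$, $\mathbb EU=1$, $\mu_0<\mu_1$ and $0<\sigma_1\le\sigma_0$.
- **B2. Smoothness.** For $k\ge1$, $t_k(\cdot\,;V)$ is a $C^2$ function on $\{0\le s_1\le\dots\le s_k\le a\le A\}$ with values in $(0,1]$. Its first partial derivatives are bounded in absolute value by $C_0^kt_k$, and its second by $C_0^k$.
- **B3. Recency.** For every history $\mathbf s=(s_1,\dots,s_k)$,
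$$\mathbb E[t_{k+1}(a,0,\mathbf s;V)-t_{k+1}(a,\mathbf s,a;V)\mid U]\ge0,$$
and for $k=0$ the left-hand side is at least $c_0a$.

Condition B3 says that an extra infection today raises mean seroreactivity more than an extra infection at birth. Appendix F verifies B2 and B3 for model (2) with a saturating assay, and for a model with a ceiling on the response itself.

**Theorem 4.1.** *Under Assumption 2, there is a fixed $z>0$ such that the estimator with $\phi(y)=(y,e^{-zy})$ has the following properties.*

*(i) We have*
$$
\sup_{\lambda\in\mathcal F}\mathbb E\|\log\widehat\lambda-\log\lambda\|_{s_0}\le C\delta_n .
$$
*Every estimator has maximum risk at least $c\delta_n$ for this loss, even if one of $\alpha,\beta$ is known to be identically one.*

*(ii) We have*
$$
\sup_{\lambda\in\mathcal F}\mathbb E\|\log\widehat\lambda-\log\lambda\|_{0}\le C(\log n/n)^{\gamma/(2\gamma+5)} .
$$
*For each $u\in(0,A]$ and large $n$, every estimator of $\log\lambda(u,0)$ has maximum expected absolute error at least $cn^{-\gamma/(2\gamma+5)}$.*

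By part (i), two summaries per age group suffice, and separating the two effects costs nothing in rate. Part (ii) shows that current transmission is harder to estimate than past transmission. A very recent change in $\beta$ can almost be cancelled by an opposite change in $\alpha$ just after birth.

Some restriction such as (3) is necessary for polynomial rates.

**Proposition 4.2.** *Consider a known mechanism of the form (2) satisfying Assumption 2, with $b,w,h\in C^\infty$ and $x^jh^{(j)}(x)$ bounded for each $j\ge1$. Let $(u_*,s_*)$ be interior to $\mathcal T$. Over the class $\|\log\lambda\|_{C^\gamma(\mathcal T)}\le R$, the minimax expected absolute error for $\log\lambda(u_*,s_*)$ eventually exceeds $n^{-\kappa}$, for every $\kappa>0$.*

### 4.2 Minimax rates when the kinetics are unknown

In the linear range of an assay, the mechanism can be estimated from the same survey. In place of (1), suppose that $Y=X+\epsilon$, with $X$ as in (2) and $\epsilon$ independent of everything else. Write $m_j=\mathbb EB^j$.

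**Assumption 3.**

- **C1. Kinetics.** We have $b\equiv1$ and $w(s)=e^{-rs}$, with unknown $r\in[c_0,C_0]$.
- **C2. Exposure.** The frailty is gamma distributed with mean one and unknown variance $v\in[0,C_0]$, where $v=0$ means $U\equiv1$.
- **C3. Boosts and errors.** The laws of $B>0$ and $\epsilon$ are unknown. They satisfy $m_1\ge c_0$, $|2m_1m_3-3m_2^2|\ge c_0$, and $\mathbb EB^k+\mathbb E|\epsilon|^k\le C_k$ for all $k \geq 1$ and a fixed sequence $(C_k)$.

We take $\phi(y)=(y,y^2,y^3)$ and minimise (4) over all the unknowns. Only three moments of $B$ and of $\epsilon$ enter the criterion. The target is the antibody acquisition rate $m_1\lambda$, which gives the age profile and the history of transmission up to a common factor.

**Theorem 4.3.** *Uniformly over $\lambda\in\mathcal F$ and all parameters allowed by Assumption 3,*
$$
\mathbb E\Big[\,|\widehat r-r|+|\widehat v-v|+\|\log(\widehat m_1\widehat\lambda)-\log(m_1\lambda)\|_{s_0}\Big]\le C\delta_n .
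$$
*The rate for the last term cannot be improved, even when $r$ is known, $B\equiv U\equiv1$ and $\epsilon$ is standard Gaussian.*

Appendices B and C contain the lemmas behind these results. The upper bounds are proved in Appendix D and the lower bounds in Appendix E.

## 5 Discussion

Dichotomisation is often criticised for losing precision. Our results show that it can lose identification as well. Under a boosting and waning model, a single quantitative survey determines a surface that seroprevalence cannot determine at any sample size. The three theorems trade knowledge of the mechanism against precision. With an unknown mechanism the whole surface is identified. With multiplicative effects it can be estimated at the rate of a first derivative, provided that the mechanism is known or the assay is linear.

There are several limitations. Theorem 3.1 relies on ages near zero and on the lower tail of the boosts, and Proposition 4.2 shows that it cannot be turned into a polynomial rate. All the results assume that individuals start life without antibodies, that infections are Poisson given frailty, and that survival and sampling are unrelated to infection history. Maternal antibodies and vaccination would have to be modelled in addition. We have not studied the constants, the finite-sample performance, or the computation of the non-convex minimiser of (4).

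Two theoretical questions remain. The bounds in Theorem 4.1(ii) differ by a logarithmic factor. We also do not know the minimax rate under (3) when the mechanism is unknown and the assay saturates.

## A Proof of Theorem 3.1

Suppose that two specifications, the second marked with tildes, give the same conditional distributions.

**Step 1: the observation model.** At $a=0$ we have $T=0$, which determines $\mu_0$ and $\sigma_0$. Fix $a>0$, and put $Z=(\mu_1-\mu_0)T$ and $d=(\sigma_1^2-\sigma_0^2)/(\mu_1-\mu_0)$. By (1),

$$
e^{-\mu_0z-\sigma_0^2z^2/2}\,\mathbb E[e^{zY}\mid a]=\mathbb E[e^{Z(z+dz^2/2)}\mid a].
$$

The derivative of the right-hand side is $(1+dz)$ times a positive function. Its real zero, or the absence of one, determines $d$. The moment generating function of the bounded variable $Z$ is then known near zero, and so is its law. Since $X$ is unbounded, the essential supremum of $Z$ is $\mu_1-\mu_0$. This determines $\mu_1$, $\sigma_1$ and the law of $T$ at every age.

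Hence $\widetilde X$ has the law of $\tau(X)$ at every age, where $\tau=\widetilde h^{-1}\circ h$. The map $\tau$ is $C^2$, with $\tau'>0$, $\tau(0)=0$ and $\tau'(0)=1$. In particular, $\rho(x)=x\tau'(x)/\tau(x)$ equals $1+O(x)$ near zero.

**Step 2: expansion at small ages.** The use of short exposure times to deal with frailty goes back to Elbers and Ridder (1982). Put

$$
\omega_a(s)=b(a-s)w(s),\qquad r=-b'(0)-w'(0),\qquad \kappa=\lambda(0,0)\,\mathbb EU^2 .
$$

As $a\downarrow0$, dominated convergence gives $\mathbb P(N=2\mid N\ge1)=\kappa a/2+o(a)$ and $\mathbb P(N\ge3\mid N\ge1)=o(a)$. Given $N=1$, the ratio $S_1/a$ is asymptotically uniform, so $\mathbb E\log\omega_a(S_1)=-ra/2+o(a)$. Therefore, for fixed $x>0$,

$$
\mathbb P(X\le x\mid X>0,a)=G(x)+\frac a2\Big[rxg(x)+\kappa\{\mathbb P(B_1+B_2\le x)-G(x)\}\Big]+o(a).
$$

Compare this with the expansion for $\widetilde X$ at $\tau(x)$. The leading terms give $\widetilde G\circ\tau=G$, and hence $\tau(x)\widetilde g(\tau(x))=xg(x)/\rho(x)$. The terms of order $a$ then give

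$$
xg(x)\Big\{r-\frac{\widetilde r}{\rho(x)}\Big\}=(\kappa-\widetilde\kappa)G(x)+\widetilde\kappa\,\mathbb P\{\tau(B_1)+\tau(B_2)\le\tau(x)\}-\kappa\,\mathbb P(B_1+B_2\le x).\tag{5}
$$

Both probabilities are at most $G(x)^2$. Dividing by $G(x)$ yields

$$
\varrho(x)\{r-\widetilde r+O(x)\}=\kappa-\widetilde\kappa+o(1).
$$

Since $\varrho\to\infty$, we have $r=\widetilde r$. Since $x\varrho\to0$, we then have $\kappa=\widetilde\kappa$.

**Step 3: the response curve.** Let $\Delta(x)=\sup_{0<y\le x}|\log\{\tau(y)/y\}|$, which is continuous with $\Delta(0)=0$. We show that $\Delta(x_1)=0$ whenever $\Delta(x_1)\le\frac12\log2$. By continuity, this implies $\Delta\equiv0$.

Let $x\le x_1$. Each of the two events in (5) implies $B_1,B_2\le x$. They can differ only if

$$
xe^{-2\Delta(x)}\le B_1+B_2\le xe^{2\Delta(x)}.
$$

In that case the larger of $B_1,B_2$ lies in $[x/4,x]$ and, given the smaller, in an interval of length at most $Cx\Delta(x)$. The two probabilities thus differ by at most $Cx\Delta(x)G(x)g^*(x)$, where $g^*(x)=\sup_{[x/4,x]}g$. As $r\ne0$ and $\rho$ is bounded on $(0,x_1]$, equation (5) gives

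$$
\Big|\frac{d}{dx}\log\frac{\tau(x)}x\Big|=\frac{|\rho(x)-1|}{x}\le C\,\frac{G(x)g^*(x)}{xg(x)}\,\Delta(x).
$$

Near zero, A4 implies $g^*(x)\le16G(x)/x^2$, $xg(x)\ge G(x)$ and $G(x)=O(x^2)$. The coefficient of $\Delta(x)$ is therefore bounded on $(0,x_1]$, and Gronwall's inequality gives $\Delta(x_1)=0$.

So $\tau$ is the identity. Thus $h=\widetilde h$, $G=\widetilde G$, and $X$ and $\widetilde X$ have the same law at every age.

**Step 4: individuals infected once.** Fix $a>0$ and let $\Pi_a(\cdot)=\mathbb P\{N=1,\ \omega_a(S_1)\in\cdot\mid a\}$. This is the image under $\omega_a$ of the measure $-L'(\Lambda(a))\,\lambda(a-s,s)\,ds$ on $[0,a]$. All negative moments of $B$ are finite because $\varrho\to\infty$. When $N\ge2$ we have $X\ge w(a)(B_1B_2)^{1/2}$. Hence, for $p>0$,

$$
0\le\mathbb E[X^{-p};X>0\mid a]-\mathbb E[B^{-p}]\int y^{-p}\,\Pi_a(dy)\le w(a)^{-p}\big(\mathbb EB^{-p/2}\big)^2 .
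$$

It follows that $\Phi(p)=\int y^{-p}(\Pi_a-\widetilde\Pi_a)(dy)$ satisfies

$$
|\Phi(p)|\le2\big(C\,\|1/B\|_{p/2}/\|1/B\|_p\big)^p .
$$

By A4, $\Phi(p)e^{kp}$ is bounded on the positive real axis for every $k>0$. It is also entire, of exponential type, and bounded by 2 on the imaginary axis. The Phragmén–Lindelöf principle, applied in the two right quadrants and then in the half-plane, bounds it by 2 for $\operatorname{Re}p\ge0$. Letting $k\to\infty$ gives $\Phi\equiv0$. Uniqueness of Fourier transforms now gives $\Pi_a=\widetilde\Pi_a$.

**Step 5: kinetics, frailty and transmission.** The function $\omega_a$ is strictly decreasing and $\lambda>0$, so the support of $\Pi_a$ is $[w(a),b(a)]$. This determines $w$ and $b$, and hence $\omega_a$.

Equating the probabilities of $X=0$, and the total masses of $\Pi_a$ and $\widetilde\Pi_a$, gives

$$
L(\Lambda)=\widetilde L(\widetilde\Lambda),\qquad \Lambda L'(\Lambda)=\widetilde\Lambda\widetilde L'(\widetilde\Lambda).
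$$

So $\Theta=\widetilde L^{-1}\circ L$ satisfies $x\Theta'(x)=\Theta(x)$ on $(0,\Lambda(A)]$, and is linear. Its slope is one because $L'(0)=\widetilde L'(0)=-1$. Thus $L=\widetilde L$ on an interval, which determines the law of $U$, and $\Lambda=\widetilde\Lambda$. Pulling $\Pi_a$ back through $\omega_a$ now determines $\lambda(a-s,s)$ for all $0\le s\le a\le A$. ∎

## B The effect of one extra infection

Suppose that Assumption 2 holds. In this appendix, $\lambda$ and $\widetilde\lambda$ are any positive surfaces in a fixed ball of $C^2(\mathcal T)$, and $\lambda_\theta=\theta\lambda+(1-\theta)\widetilde\lambda$. Let $T^s$ be the seroreactivity after adding an infection at time $s$ to the history. For a $C^2$ map $\varphi$ from $[0,1]$ to a Hilbert space, define

$$
M^\varphi_\lambda(a)=\mathbb E_\lambda[\varphi(T)\mid a],\qquad 
D(a,s)=\int_0^1\mathbb E_{\lambda_\theta}\big[U\{\varphi(T^s)-\varphi(T)\}\mid a\big]\,d\theta .
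$$

**Lemma B.1.** *The $C^2$ norms of $M^\varphi_\lambda$ on $[0,A]$ and of $D$ on $\{0\le s\le a\le A\}$ are uniformly bounded, and*

$$
M^\varphi_\lambda(a)-M^\varphi_{\widetilde\lambda}(a)=\int_0^a(\lambda-\widetilde\lambda)(a-s,s)\,D(a,s)\,ds.\tag{6}
$$

*Proof.* We have

$$
M^\varphi_\lambda(a)=\sum_{k\ge0}\mathbb E\Big[e^{-U\Lambda(a)}U^k\int_{0<s_1<\dots<s_k<a}\varphi(t_k)\prod_{j=1}^k\lambda(a-s_j,s_j)\,d\mathbf s\Big].
$$

Differentiating term by term along $\lambda_\theta$ and integrating in $\theta$ gives (6). This is the Poisson perturbation formula (Last and Penrose, 2018, Chapter 19).

Substituting $s_j=ay_j$ makes the domain of integration a fixed simplex of volume $1/k!$. By B1 and B2, the $k$th term then has $C^2$ norm at most $C^{k+1}/k!$. The same holds with an extra factor $U$.

For $\mathbb E[U\varphi(T^s)\mid a]$, sum over the numbers $k$ and $l$ of infections in $[0,s]$ and $[s,a]$, and rescale each of these intervals to $[0,1]$. The $(k,l)$ term has $C^2$ norm at most $C^{k+l+1}/(k!\,l!)$ in $(a,s)$. All these bounds are summable. ∎

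**Lemma B.2.** *Let $\varphi(t)=(t,1-e^{-pt})$. For $p$ large enough, uniformly in $\lambda$ and $\widetilde\lambda$,*
$$
\det\{D(a,0),D(a,a)\}\ge ca .
$$

*Proof.* Write $D=(D_1,D_2)$. Under every $\lambda_\theta$ we have $\mathbb E[U;N=0\mid a]\ge c_1$ for a constant $c_1>0$. Given $U$, the infection times are independent of $V$, so B3 gives

$$
D_1(a,0)-D_1(a,a)\ge c_0c_1a .
$$

Also $|D_1|\le1$.

Let $\underline t_k(V)>0$ be the minimum of $t_k$ over its compact domain. Since $\mathbb P(N=k\mid V,a)\le C^k/k!$, the errors below are controlled by

$$
o_p=\sum_{k\ge0}\frac{C^{k+1}}{k!}\ \mathbb E\sup_{t\ge\underline t_{k+1}(V)}(1+pt)e^{-pt},
$$

which tends to zero as $p\to\infty$ by dominated convergence.

First, $D_2(a,0)\ge c_1-o_p$, because $e^{-pT}\ge1\{N=0\}$ and $T^0\ge\underline t_{N+1}$. Second, $s\mapsto T^s$ is continuous and piecewise $C^1$, with $|\partial_sT^s|\le C_0^{N+1}T^s$. Hence $|D_2(a,a)-D_2(a,0)|\le o_pa$. The determinant equals

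$$
D_2(a,0)\{D_1(a,0)-D_1(a,a)\}+D_1(a,0)\{D_2(a,a)-D_2(a,0)\},
$$

which is at least $\{(c_1-o_p)c_0c_1-o_p\}a$. ∎

## C Stability of the separation

We first record an interpolation formula. Let $\psi$ be smooth and supported in $(1/2,1)$, with $\int\psi=1$ and vanishing moments of orders $1,\dots,\lceil\gamma\rceil$. If $\|F''\|_{C^\gamma}\le C$ on an interval, then Taylor's theorem and two integrations by parts give, for small $\ell$,

$$
F''(x)=\ell^{-2}\int F(x\pm\ell y)\,\psi''(y)\,dy+O(\ell^\gamma).
$$

The sign is chosen to point towards the centre of the interval. Using $\int\psi''=0$ and optimising in $\ell$, we obtain, for $\varepsilon\le1$,

$$
|F(x)-F(y)|\le\varepsilon|x-y|^{1/2}\ \text{ for all }x,y\quad\Longrightarrow\quad\|F''\|_\infty\le C\varepsilon^{2\gamma/(2\gamma+3)},\tag{7}
$$

$$
|F(x)|\le\varepsilon x^{-1/2}\ \text{ on }(0,A]\quad\Longrightarrow\quad\|F''\|_\infty\le C\varepsilon^{2\gamma/(2\gamma+5)}.\tag{8}
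$$

The next lemma concerns a Volterra system that degenerates at $a=0$. It is akin to the cordial equations of Vainikko (2009), but we prove it directly.

**Lemma C.1.** *Let $K$ be an $\mathbb R^2$-valued function on $\{0\le s\le a\le A\}$ with $\|K\|_{C^2}\le C$ and $|\det\{K(a,0),K(a,a)\}|\ge ca$. Let $\|\xi\|_{C^\gamma},\|\eta\|_{C^\gamma}\le C$, and put $d(u,s)=\xi(u)+\eta(s)$ and*
$$
e(a)=\int_0^ad(a-s,s)\,K(a,s)\,ds .
$$

*(a) If $|\int_Ie|\le\varepsilon|I|^{1/2}$ for all intervals $I$, with $\varepsilon\le1$, then $\|d\|_{s_0}\le C\varepsilon^{2\gamma/(2\gamma+3)}$ and $\|d\|_0\le C\varepsilon^{2\gamma/(2\gamma+5)}$.*

*(b) If $\|e\|_{C^1}\le\varepsilon$, then $\|d\|_{s_0}\le C\varepsilon$.*

*Proof.* **Step 1: normal form.** Let $P(a)$ be the inverse of the matrix with columns $K(a,0)$ and

$$
\frac{K(a,a)-K(a,0)}a=\int_0^1\partial_sK(a,ay)\,dy .
$$

It has bounded $C^1$ norm. Replace $e$ by $Pe$. This preserves hypothesis (b) up to a constant, and also hypothesis (a), by integration by parts.

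The kernel becomes $(1,s)^\top+k(a,s)$, where $k(a,0)=k(a,a)=0$ and both $\partial_s^2k$ and $\partial_a\partial_sk$ are bounded. In particular $|\partial_sk|\le Ca$.

Let $F$ and $H$ satisfy $F''=\xi$ and $H''=\eta$, and vanish at zero together with their first derivatives. Then

$$
e_1=F'+H'+R_1,\qquad e_2=F+aH'-H+R_2,\tag{9}
$$

where, after one integration by parts,

$$
(R_1,R_2)^\top(a)=\int_0^a\{F'(a-s)-H'(s)\}\,\partial_sk(a,s)\,ds.\tag{10}
$$

Put $Z=|F|+|H|$. A second integration by parts gives $|R_i(a)|\le C\{aZ(a)+\int_0^aZ\}$. With $W=F+H$, the system (9) reads

$$
W(a)=\int_0^a(e_1-R_1),\qquad \Big(\frac H{a^2}\Big)'=\frac{e_2-W-R_2}{a^3}.\tag{11}
$$

**Step 2: a weighted bound.** Let $\nu=-1/2$ in case (a) and $\nu=1$ in case (b). In both cases $|\int_0^ae|\le C\varepsilon a^{\nu+1}$.

Let $a_0\le\min(1,A)$ be chosen below. Adding a constant to $\eta$ and subtracting it from $\xi$ leaves $d$ unchanged, so we may assume $H(a_0)=0$. The constant needed is at most $\|\eta\|_\infty$.

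Put $Z_*=\sup_{0<a\le a_0}a^{-\nu}Z(a)$, which is finite. For $a\le a_0$,

$$
|R_i(a)|\le CZ_*a^{\nu+1},\qquad |W(a)|\le C\varepsilon a^{\nu+1}+CZ_*a^{\nu+2}.
$$

Integration by parts gives $|\int_a^{a_0}e_2(x)x^{-3}dx|\le C\varepsilon a^{\nu-2}$. Also $\int_a^{a_0}x^{\nu-2}dx\le Ca_0a^{\nu-2}$. Integrating the second equation of (11) from $a$ to $a_0$ therefore gives

$$
|H(a)|\le C(\varepsilon+a_0Z_*)a^\nu .
$$

The same bound holds for $F=W-H$. Hence $Z_*\le C(\varepsilon+a_0Z_*)$, with $C$ independent of $a_0$. Fixing $a_0\le1/(2C)$ gives $Z_*\le2C\varepsilon$.

For $a\ge a_0$, (11) gives $Z(a)\le C\varepsilon+C\int_{a_0}^aZ$. By Gronwall's inequality,

$$
Z(a)\le C\varepsilon a^\nu,\qquad |R_i(a)|\le C\varepsilon a^{\nu+1}\qquad(0<a\le A).\tag{12}
$$

**Step 3: conclusion.** In case (a), apply (8) to $F$ and $H$ to obtain the bound on $\|d\|_0$. On $[s_0,A]$, (9) and (12) give $H'=e_2/a+O(\varepsilon)$ and $F'=e_1-H'+O(\varepsilon)$. Thus $F$ and $H$ are Hölder of order $1/2$ there, with constant $C\varepsilon$, and (7) bounds $\|d\|_{s_0}$.

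In case (b), $|e(a)|\le C\varepsilon a$, so (9) and (12) give $|F'|+|H'|\le C\varepsilon$ on $[0,A]$. Differentiate (10), after substituting $s\mapsto a-s$ in its first term, to get $|R_i'|\le C\varepsilon$. Differentiating (9) now gives

$$
a\eta=e_2'-F'-R_2',\qquad \xi=e_1'-\eta-R_1'.
$$

Hence $|\xi(a)|+|\eta(a)|\le C\varepsilon/a$. ∎

## D Proofs of the upper bounds

**Lemma D.1.** *Suppose that the regression functions $M$ in the model are uniformly Lipschitz, and that each conditional moment of $\phi(Y)$ is uniformly bounded. Let $e$ be the difference between the fitted and true regression functions. With probability at least $1-C/n$, we have $|\int_Ie|\le C\varepsilon_n|I|^{1/2}$ for all intervals $I\subset[0,A]$.*

*Proof.* There are at most $J^2$ unions of consecutive bins, each of length at least $A/J$. Truncating $\phi(Y_i)$ at $n^{1/8}$ has an effect smaller than any power of $n$, both in probability and in mean. Bernstein's inequality and a union bound then show that, with probability at least $1-C/n$, all such unions $I$ satisfy

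$$
\Big|\frac1n\sum_i1_I(a_i)\{\phi(Y_i)-M(a_i)\}\Big|+\Big|\frac1n\sum_i1_I(a_i)-\int_I\pi\Big|\le C\varepsilon_n|I|^{1/2}.
$$

Replacing ages by bin midpoints in $M$ costs at most $C|I|/J$. So $Q_n\le C\varepsilon_n$ at the true parameter, and hence at the estimate. Subtracting gives

$$
\Big|\sum_{l:\,I_l\subset I}\frac{n_l}ne(x_l)\Big|\le C\varepsilon_n|I|^{1/2}.
$$

Since $e$ is bounded and Lipschitz, summation by parts lets us replace $n_l/n$ by $\int_{I_l}\pi$. Thus $|\int_Ie\pi|\le C\varepsilon_n|I|^{1/2}$ for unions of bins.

Applied to single bins, this gives $\|e\pi\|_\infty\le C\varepsilon_nJ^{1/2}$. The bound therefore also holds for intervals shorter than a bin, and so for all intervals. As $1/\pi$ is Lipschitz, integration by parts removes $\pi$. ∎

All our losses are uniformly bounded, so the exceptional event contributes only $O(1/n)$ to the risks.

For two surfaces of the form (3), we shall use the identity

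$$
\lambda-\widetilde\lambda=\Xi\,(\log\lambda-\log\widetilde\lambda),\qquad \Xi=\int_0^1\lambda^\theta\widetilde\lambda^{1-\theta}d\theta .\tag{13}
$$

Here $\Xi$ is bounded in $C^2$ and bounded away from zero, and $\log\lambda-\log\widetilde\lambda$ has the additive form required in Lemma C.1.

*Proof of the upper bounds in Theorem 4.1.* By (1), $\mathbb E[e^{-zY}\mid T]$ is a constant multiple of $e^{-pT}$, where

$$
p=z(\mu_1-\mu_0)+z^2(\sigma_0^2-\sigma_1^2)/2 .
$$

Choose $z$ so that $p$ is large enough for Lemma B.2. Then $M_\lambda$ is a fixed invertible affine image of $M_\lambda^\varphi$, with $\varphi(t)=(t,1-e^{-pt})$.

Take $\widetilde\lambda=\widehat\lambda$. By (6), (13) and Lemmas B.1 and B.2, the function $e=M^\varphi_\lambda-M^\varphi_{\widehat\lambda}$ has the form in Lemma C.1, with $K(a,s)=\Xi(a-s,s)D(a,s)$. Lemma D.1 supplies hypothesis (a) with $\varepsilon=C\varepsilon_n$. Both bounds follow. ∎

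*Proof of the upper bound in Theorem 4.3.* **Step 1: cumulants.** Let $k_j(a)$ be the $j$th cumulant of $Y$ at age $a$, minus its value at age zero. Put $\Gamma_j=m_j\,\alpha*(\beta e^{-jr\cdot})$. Given $U$, the $j$th cumulant of $X$ is $U\Gamma_j$ by Campbell's formula. The second and third cumulants of $U$ are $v$ and $2v^2$, so

$$
k_1=\Gamma_1,\qquad k_2=\Gamma_2+v\Gamma_1^2,\qquad k_3=\Gamma_3+3v\Gamma_1\Gamma_2+2v^2\Gamma_1^3.\tag{14}
$$

The identity $(f_1*f_2)''=f_1(0)f_2'+f_2(0)f_1'+f_1'*f_2'$ shows that the $\Gamma_j$, and hence the moment curves, are bounded in $C^{\gamma+1}$.

Apply (7) to a primitive of the difference of the moment curves in Lemma D.1. This shows that the fitted and true moment curves differ by at most $C\delta_n$ in $C^1$. It therefore suffices to prove that, for any two parameter values, the loss is at most $C\delta$, where $\delta=\max_j\|k_j-\widetilde k_j\|_{C^1}$.

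**Step 2: the waning rate and the frailty variance.** For trial values $(r',v')$ in the allowed ranges, let $\Gamma_j^{v'}$ solve (14) with $v'$ in place of $v$. For small $a$, define

$$
\Psi(r',v';a)=\log\frac{\int_0^a\Gamma_3^{v'}(a-x)\,e^{-r'x}\,\Gamma_1(x)\,dx}{\int_0^a\Gamma_2^{v'}(a-x)\,e^{-r'x}\,\Gamma_2^{v'}(x)\,dx}.
$$

Multiplication by $e^{-r\cdot}$ distributes over convolution. At $(r,v)$, both integrals are therefore multiples of

$$
\alpha*(\alpha e^{-r\cdot})*(\beta e^{-2r\cdot})*(\beta e^{-3r\cdot}),
$$

and $\Psi(r,v;a)=\log(m_1m_3/m_2^2)$ does not depend on $a$. This is a variant of the cross-relation used in multichannel blind deconvolution (Xu et al., 1995).

Write $\lambda_0=\lambda(0,0)$. Uniformly over the parameters,

$$
\Gamma_j^{v'}(x)=\lambda_0m_jx\{1+O(x)\},\qquad \Gamma_j(x)=\lambda_0m_jx\exp\{(\vartheta-jr/2)x+O(x^2)\},
$$

where $\vartheta$ does not depend on $j$. After normalisation, both integrands in $\Psi$ are thus probability densities on $[0,a]$ of the form $6a^{-3}x(a-x)\{1+O(a)\}$. Their means are $a/2+O(a^2)$ and their variances are $a^2/20+O(a^3)$.

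From (14),

$$
\partial_{v'}\log\Gamma_2^{v'}(x)=-\frac{\lambda_0m_1^2}{m_2}x+O(x^2),\qquad 
\partial_{v'}\log\Gamma_3^{v'}(x)=-\frac{3\lambda_0m_1m_2}{m_3}x+O(x^2).
$$

Hence

$$
\partial_{v'}\Psi(r',v';a)=c_*a+O(a^2),\qquad c_*=\frac{\lambda_0m_1(2m_1m_3-3m_2^2)}{2m_2m_3},
$$

and $|c_*|\ge c$ by C3. At $v'=v$, the ratio of the numerator density to the denominator density is proportional to $\exp\{rx+O(a^2)\}$. The derivative $\partial_{r'}\Psi$ is minus the difference of their means, so

$$
\partial_{r'}\Psi(r',v;a)=-ra^2/20+O(a^3).
$$

Moving first in $r'$ and then in $v'$ gives

$$
\Psi(\widetilde r,\widetilde v;a)-\log\frac{m_1m_3}{m_2^2}=(\widetilde v-v)\{c_*a+O(a^2)\}-(\widetilde r-r)\{ra^2/20+O(a^3)\}.
$$

Fix a small $a_1$ and take $a\in\{a_1,2a_1,3a_1\}$. At these ages, $\Psi(\widetilde r,\widetilde v;a)$ is within $C\delta$ of the same expression built from the $\widetilde k_j$, which does not depend on $a$. Taking first and second differences in $a$, we obtain

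$$
\left|\begin{pmatrix}c_*a_1+O(a_1^2)&O(a_1^2)\\O(a_1^2)&-ra_1^2/10+O(a_1^3)\end{pmatrix}\begin{pmatrix}\widetilde v-v\\\widetilde r-r\end{pmatrix}\right|\le C\delta .
$$

The determinant is $-c_*ra_1^3/10+O(a_1^4)$, which is bounded away from zero for a small fixed $a_1$. Hence $|\widetilde r-r|+|\widetilde v-v|\le C\delta$.

**Step 3: the surface.** By (14), we now have $\|\Gamma_j-\widetilde\Gamma_j\|_{C^1}\le C\delta$ for $j=1,2$. Since $\Gamma_j'(0)=\lambda_0m_j$,

$$
\Big(\Gamma_1,\ \frac{\Gamma_1'(0)}{\Gamma_2'(0)}\Gamma_2\Big)(a)=\int_0^am_1\lambda(a-s,s)\,(e^{-rs},e^{-2rs})\,ds .
$$

The same identity holds with tildes, and replacing $\widetilde r$ by $r$ in it costs at most $C\delta$ in $C^1$. Therefore

$$
e(a)=\int_0^a(m_1\lambda-\widetilde m_1\widetilde\lambda)(a-s,s)\,(e^{-rs},e^{-2rs})\,ds
$$

has $C^1$ norm at most $C\delta$. Apply (13) to $m_1\lambda$ and $\widetilde m_1\widetilde\lambda$, and then Lemma C.1(b) with $K=\Xi\cdot(e^{-rs},e^{-2rs})$. The determinant condition holds because $e^{-ra}-e^{-2ra}\ge ca$. ∎

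## E Proofs of the lower bounds

We use two standard facts (Tsybakov, 2009, Theorems 2.2 and 2.5). First, if two hypotheses are at distance $\Delta$ and their Kullback–Leibler divergence is bounded, the minimax risk is at least $c\Delta$. Second, the same conclusion holds if a base hypothesis and $m\ge2$ alternatives are pairwise at distance at least $\Delta$, and each alternative has divergence at most $(\log m)/10$ from the base.

Our base is $\lambda\equiv1$. Let $q_t$ be the density in (1). Since $\sigma_1\le\sigma_0$, the map $\varphi(t)=q_t/\sqrt{q_0}$ is smooth from $[0,1]$ to $L^2(\mathbb R)$. Under the base, the density of $Y$ given $a$ is at least $e^{-A}q_0$. Bounding the divergence by $\chi^2$ and using (6) gives, for $n$ observations under an alternative $\widetilde\lambda$,

$$
\mathrm{KL}\le Cn\int_0^A\|E(a)\|^2da,\qquad E(a)=\int_0^a\{\widetilde\lambda(a-s,s)-1\}\,D(a,s)\,ds.\tag{15}
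$$

By Lemma B.1, $D$ is bounded in $C^2$. Below, $c_2$ is a constant small enough that all alternatives lie in the relevant class.

*Theorem 4.1(i).* Let $\psi\not\equiv0$ be smooth and supported in $(0,1)$, with $\int\psi=\int y\psi=0$. Take $\alpha=1$ and $\beta=1+\zeta$, where $\zeta(s)=c_2\ell^\gamma\psi\{(s-x)/\ell\}$.

Then $E(a)=0$ for $a\le x$, and $\|E(a)\|\le Cc_2\ell^{\gamma+1}$ for $a\in[x,x+\ell]$. For larger $a$, Taylor expansion of $D(a,\cdot)$ gives $\|E(a)\|\le Cc_2\ell^{\gamma+3}$. So $\mathrm{KL}\le Cc_2^2n\ell^{2\gamma+3}$.

There are of order $1/\ell$ such alternatives with disjoint supports in $[s_0,A]$, and they are at mutual distance of order $\ell^\gamma$. Taking $\ell=(\log n/n)^{1/(2\gamma+3)}$ and $c_2$ small gives the bound. To perturb $\alpha$ instead, substitute $s\mapsto a-s$ in (15).

*Theorem 4.1(ii).* Now let $\psi$ be smooth on $[0,\infty)$ and vanish on $[1,\infty)$, with $\psi(0)=1$ and $\int\psi=\int y\psi=0$. Put $\zeta(s)=c_2\ell^\gamma\psi(s/\ell)$, $\alpha=1-\zeta$ and $\beta=1+\zeta$. Then

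$$
E(a)=\int_0^a\zeta(s)\{D(a,s)-D(a,a-s)\}\,ds-\int_0^a\zeta(s)\zeta(a-s)D(a,s)\,ds .
$$

For $a\le2\ell$, the two terms are $O(\ell^{\gamma+2})$ and $O(\ell^{2\gamma+1})$. For $a>2\ell$, the first is $O(\ell^{\gamma+3})$ and the second vanishes. So $\mathrm{KL}\le Cn\ell^{2\gamma+5}$.

For $u>\ell$ we have $\widetilde\lambda(u,0)=1+c_2\ell^\gamma$. Taking $\ell=n^{-1/(2\gamma+5)}$ gives the bound.

*Proposition 4.2.* Under (2), an extra infection replaces $X$ by $X+Bb(a-s)w(s)$, with an independent boost $B$. Since the functions $x^jh^{(j)}(x)$ are bounded, each derivative of $D$ in $s$ is uniformly bounded.

Fix $k$ and take

$$
\widetilde\lambda(u,s)=1+c_2\ell^\gamma\chi(u)\,\psi\{(s-s_*)/\ell\}.
$$

Here $\chi$ is smooth, vanishes near zero and has $\chi(u_*)=1$. The function $\psi$ is smooth and supported in $(-1,1)$, with $\psi(0)=1$ and vanishing moments of orders $0,\dots,k-1$.

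The function $s\mapsto\chi(a-s)D(a,s)$ extends smoothly by zero to $s>a$. Taylor expansion gives $\|E(a)\|\le C\ell^{\gamma+k+1}$ for every $a$. The minimax error is therefore at least a constant times $n^{-\gamma/(2\gamma+2k+2)}$, and $k$ is arbitrary.

*Theorem 4.3.* Use the alternatives from Theorem 4.1(i), and let $q$ be the standard Gaussian density. Put

$$
E_a(y)=\int_0^a\zeta(s)\{q(y-e^{-rs})-q(y)\}\,ds .
$$

By the perturbation formula, the two densities of $Y$ given $a$ differ by $\int_0^1\mathbb E_\lambda[\mathcal L_\theta E_a(y-X)]\,d\theta$. Here $\mathcal L_\theta$ is the likelihood ratio of the Poisson process with intensity $1+\theta\zeta$ against the base, and $\mathbb E_\lambda\mathcal L_\theta^2=\exp(\theta^2\int_0^a\zeta^2)\le C$. The Cauchy–Schwarz inequality gives

$$
\big(\mathbb E_\lambda[\mathcal L_\theta E_a(y-X)]\big)^2\le\mathbb E_\lambda[q(y-X)]\ \mathbb E_\lambda\big[\mathcal L_\theta^2E_a(y-X)^2/q(y-X)\big].
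$$

The first factor is the base density, so $\chi^2\le C\int E_a^2/q$. The map $s\mapsto q(\cdot-e^{-rs})/\sqrt q$ is smooth into $L^2(\mathbb R)$. Hence the bounds used for Theorem 4.1(i) apply unchanged. ∎

## F Verification of the regularity conditions

**Lemma F.1.** *Conditions B2 and B3 hold for each of the following mechanisms.*

*(i) Model (2) with any boost distribution on $(0,\infty)$, with $b,w\in C^2$ as in A2 and $w'(0)<0$, and with $h$ as in A3 satisfying $xh'(x)\le Ch(x)$ and $x^2|h''(x)|\le C$. Examples are $h(x)=x/(1+x)$ and $h(x)=1-e^{-x}$.*

*(ii) The ceiling model, in which $T$ decays at rate $r$ and jumps to $T+B(1-T)$ at each infection, with independent and identically distributed boosts $B\in(0,1]$. The rate $r$ may vary between individuals, independently of the boosts, in a compact subset of $(0,\infty)$.*

*Proof.* In (i), the first and second partial derivatives of $X$ are bounded by $CX$, and the conditions on $h$ give B2. The boosts are exchangeable, so in distribution an extra infection adds $Bb(a)$ to $X$ if it occurs today, and $Bw(a)$ if it occurs at birth. Since $b(a)\ge1$ and $w(a)\le1-ca$, B3 follows.

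In (ii),

$$
t_k=\sum_{j=1}^kB_je^{-rs_j}\prod_{i<j}(1-B_i),
$$

which gives B2. In distribution, an extra infection adds $B(1-t_k)$ if it occurs today, and $Be^{-ra}\prod_{j\le k}(1-B_j)$ if it occurs at birth. Since $1-t_k\ge\prod_{j\le k}(1-B_j)$, the difference is non-negative. For $k=0$ it equals $B(1-e^{-ra})$, whose conditional mean given $U$ is at least $ca$. ∎
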